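# The Runtime Is a Functor: A Short Proof for Premonoidal String Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** An effectful category combines a monoidal category of values with a premonoidal category of computations. Román and Sobociński proved that the free ones consist of monoidal string diagrams with one extra wire, Jeffrey's *runtime*. We give a short proof of their theorem by reading wires as endofunctors and nodes as natural transformations. The runtime wire becomes the functor from values to computations, and the two centrality equations become two naturality squares.

## 1. Introduction

A diagram of a program shows where its data go, and lets unconnected operations slide past each other. Effects spoil this picture: two print statements may share no data, and yet their order matters. Premonoidal categories [PR97] account for this by giving up the interchange law, which is the very law that string diagrams [JS91] build in.

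Jeffrey [Jef97] reconciled the two by threading one more wire through every effectful operation. Román and Sobociński [RS25, Theorem 3.14] proved that this device is exact: diagrams with a runtime wire form the free strict effectful category on their generators.

The difficulty in their theorem is that the diagrams live in a monoidal category but must be evaluated in a category that is not monoidal. Their proof defines the evaluation by recursion on terms, and then checks it against each axiom of monoidal categories. We avoid both steps by evaluating in a category of endofunctors, which is monoidal from the start. The idea fits in one line:

> *The runtime is the functor from values to computations.*

### 1.1. Synopsis

Section 2 fixes the definitions, and Section 3 contains the whole proof. Section 4 works through a small example, and Section 5 specializes the theorem to premonoidal categories.

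### 1.2. Contributions

The statement of Theorem 3.9 and the construction it concerns are due to Román and Sobociński. Our contribution is the representation in Lemma 3.8 and the proof of freeness that it gives. We use no result of [RS25] and keep its generality: generators have arbitrary arities, no symmetry is assumed, and the functor from values to computations need not be faithful.

## 2. Premonoidal and Effectful Categories

Categories are small relative to some universe. We write $f;g$ for "first $f$, then $g$", and the name of an object also denotes its identity.

### 2.1. Premonoidal categories

**Definition 2.1** (Strict premonoidal category). A *strict premonoidal category* is a category whose objects form a monoid $(\otimes,I)$, together with *whiskering* endofunctors $X\otimes-\otimes Y$. These act on objects by multiplication and satisfy

$$I\otimes f\otimes I=f,\qquad X\otimes(X'\otimes f\otimes Y')\otimes Y=(X\otimes X')\otimes f\otimes(Y'\otimes Y).\tag{P}$$

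We abbreviate $X\otimes f\otimes I$ to $X\otimes f$, and $I\otimes f\otimes Y$ to $f\otimes Y$. The equations (P) are equivalent to the usual two unit laws and three associativity laws for these one-sided whiskerings.

**Definition 2.2** (Central morphism). A morphism $p\colon A\to B$ is *central* if every $f\colon C\to D$ satisfies

$$(p\otimes C);(B\otimes f)=(A\otimes f);(p\otimes D),\tag{C1}$$

$$(f\otimes A);(D\otimes p)=(C\otimes p);(f\otimes B).\tag{C2}$$

### 2.2. Effectful categories

**Definition 2.3** (Strict effectful category). Let $\mathbb V$ be a strict monoidal category and $\mathbb C$ a strict premonoidal category with the same monoid of objects. A *strict effectful category* is an identity-on-objects functor $J\colon\mathbb V\to\mathbb C$ that preserves whiskering and sends every morphism to a central one.

**Definition 2.4** (Strict effectful functor). A *strict effectful functor* from $J\colon\mathbb V\to\mathbb C$ to $J'\colon\mathbb V'\to\mathbb C'$ consists of a strict monoidal functor $H_0\colon\mathbb V\to\mathbb V'$ and a functor $H\colon\mathbb C\to\mathbb C'$ such that

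$$H\circ J=J'\circ H_0,\qquad H(X\otimes f\otimes Y)=HX\otimes Hf\otimes HY.$$

## 3. String Diagrams for Effectful Categories

### 3.1. String diagrams for monoidal categories

A *polygraph* has a set of letters and a set of generators, each with a source word and a target word. A polygraph together with a set of equations *presents* a strict monoidal category. Its objects are the words, with $I$ the empty word. Its morphisms are the terms built from generators and identities by composition and tensor, modulo the strict monoidal axioms and the given equations. For a polygraph $\mathcal V$ with no equations, we call this category $\mathrm{Mon}(\mathcal V)$.

*In presented monoidal categories we write the tensor by juxtaposition.* We need two elementary facts about them.

- **(M1)** An assignment of letters and generators in a strict monoidal category, if it is well typed and satisfies the equations, extends uniquely to a strict monoidal functor.
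- **(M2)** Every morphism is a composite of zero or more *layers* $WxW'$, where $x$ is a generator and $W,W'$ are words.

The first is the universal property of a presentation. For the second, composites of layers are closed under composition and whiskering, and interchange writes any tensor as a composite of two whiskerings.

### 3.2. Runtime diagrams form an effectful category

**Definition 3.1** (Effectful polygraph). An *effectful polygraph* $(\mathcal V,\mathcal G)$ consists of two polygraphs on one set of letters $O$. Their generators are called *pure* and *effectful*, respectively.

Fix such a pair. From now on, $A,B,C,D,X,Y$ are words over $O$.

**Definition 3.2** (Runtime monoidal category [RS25]). The strict monoidal category $\mathbb M$ is presented by the letters $O+\{R\}$ and the following generators:

- $v\colon A\to B$, for each $v\colon A\to B$ in $\mathcal V$;
- $g\colon RA\to RB$, for each $g\colon A\to B$ in $\mathcal G$;
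- braidings $\sigma_a\colon Ra\to aR$ and $\sigma_a^{-1}\colon aR\to Ra$, for each $a\in O$.

Braiding one letter at a time gives $\sigma_A\colon RA\to AR$, with $\sigma_I=\mathrm{id}_R$ and

$$\sigma_{XA}=(\sigma_XA);(X\sigma_A).\tag{1}$$

The equations of the presentation say that $\sigma_a$ and $\sigma_a^{-1}$ are inverse, and that each pure generator $v\colon A\to B$ satisfies

$$(Rv);\sigma_B=\sigma_A;(vR).\tag{2}$$

The mirror image of (2), also listed in [RS25], follows by inverting the braidings.

We call the morphisms of $\mathrm{Mon}(\mathcal V)$ *pure*, and use the same names for their images in $\mathbb M$. Equation (2) holds for all of them. Indeed, by (M2) it suffices to treat a layer $XvY$. In

$$\sigma_{XAY}=(\sigma_XAY);(X\sigma_AY);(XA\sigma_Y),$$

the generator $v$ passes the middle factor by (2), and the outer factors by interchange.

**Definition 3.3** (Straightening). The *straightening* of $h\colon ARB\to CRD$ is

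$$\langle h\rangle=(\sigma_AB);h;(\sigma_C^{-1}D)\ \colon\ RAB\to RCD.$$

**Lemma 3.4.** *Straightening has the following properties.*

- **(a)** *It preserves identities and composition, and it fixes every morphism $RB\to RD$.*
- **(b)** $\langle X\langle h\rangle Y\rangle=\langle XhY\rangle$.
- **(c)** *$\langle\sigma_a^{\pm1}\rangle=\mathrm{id}$, and $\langle uRw\rangle=Ruw$ for all pure $u$ and $w$.*

*Proof.* For (a), straightening is conjugation by isomorphisms, and $\sigma_I=\mathrm{id}$. For (b), the left side is

$$(\sigma_XABY);(X\sigma_ABY);(XhY);(X\sigma_C^{-1}DY);(\sigma_X^{-1}CDY),$$

which is the right side by (1). For (c), both braidings straighten to $\sigma_a;\sigma_a^{-1}$. If $u\colon A\to C$, then $\langle uRw\rangle=(\sigma_A;(uR);\sigma_C^{-1})\,w=Ruw$, by (2). ∎

Let $\mathrm{Eff}=\mathrm{Eff}(\mathcal V,\mathcal G)$ be the category whose objects are the words over $O$, with

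$$\mathrm{Eff}(A,B)=\mathbb M(RA,RB)$$

and with composition taken from $\mathbb M$. Define its whiskering, and an identity-on-objects functor $\eta\colon\mathrm{Mon}(\mathcal V)\to\mathrm{Eff}$, by

$$X\otimes f\otimes Y=\langle XfY\rangle,\qquad \eta u=Ru.$$

**Remark 3.5** (Braid cliques). In [RS25], a morphism $A\to B$ is a family of morphisms $A_1RA_2\to B_1RB_2$, indexed by the splittings $A=A_1A_2$ and $B=B_1B_2$, that commutes with the braidings. This condition says exactly that all members have the same straightening. Straightening is bijective on each hom-set, so taking the leftmost member is a bijection from these families to $\mathbb M(RA,RB)$. Composition, whiskering and $\eta$ are defined there on leftmost members by the formulas above. The two constructions are therefore isomorphic.

**Lemma 3.6.** *The functor $\eta\colon\mathrm{Mon}(\mathcal V)\to\mathrm{Eff}$ is a strict effectful category.*

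*Proof.* We use Lemma 3.4. By (a), whiskering is functorial and satisfies the first equation of (P). The second is (b) with $h=X'fY'$. By (c), the functor $\eta$ preserves whiskering:

$$X\otimes\eta u\otimes Y=\langle XRuY\rangle=\eta(XuY).$$

Finally, let $u\colon A\to B$ be pure and let $f\colon RC\to RD$. Interchange in $\mathbb M$ gives

$$(uRC);(Bf)=(Af);(uRD),\qquad (fA);(RDu)=(RCu);(fB).$$

Straighten both equations. Since $\langle uRX\rangle=\eta u\otimes X$ and $\langle RXu\rangle=X\otimes\eta u$ for every $X$, the results are (C1) and (C2) for $\eta u$. ∎

Each generator $x$ of $\mathcal V$ or $\mathcal G$ gives a morphism $x^\circ$ of $\mathrm{Eff}$, namely $v^\circ=\eta v$ or $g^\circ=g$.

**Lemma 3.7.** *The morphisms $X\otimes x^\circ\otimes Y$ generate $\mathrm{Eff}$ as a category.*

*Proof.* Write $f\colon RA\to RB$ as a composite of layers of $\mathbb M$. Generators preserve the number of occurrences of $R$, so each layer has exactly one in its source and one in its target. Hence $f=\langle f\rangle$ is the composite of the straightened layers, which Lemma 3.4 computes.

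- A layer $XgY$ straightens to $X\otimes g^\circ\otimes Y$.
- A layer $X\sigma_a^{\pm1}Y$ straightens to an identity.
- A layer with a pure generator $v$ has the form $uRw$ with $uw=XvY$. It straightens to $\eta(XvY)=X\otimes v^\circ\otimes Y$. ∎

### 3.3. The runtime as a functor

Let $J\colon\mathbb V\to\mathbb C$ be a strict effectful category. An *interpretation* $F$ is a morphism from $(\mathcal V,\mathcal G)$ to the effectful polygraph underlying $J$. Explicitly, it assigns an object $Fa$ to each letter, and hence an object $FA$ to each word. To a generator $A\to B$ it assigns a morphism $FA\to FB$, in $\mathbb V$ if the generator is pure and in $\mathbb C$ if it is effectful.

Form the disjoint union of categories

$$\mathbb S=\mathbb V+\mathbb C+\mathbf 1,$$

where $\mathbf 1$ has one object $*$ and only its identity. The endofunctors of $\mathbb S$ and their natural transformations form a strict monoidal category $\mathrm{End}(\mathbb S)$. The tensor of $P$ and $Q$ is $P\circ Q$, so whiskering is given by $(P\alpha Q)_Z=P(\alpha_{QZ})$. The runtime will act by moving one step along

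$$\mathbb V\xrightarrow{\ J\ }\mathbb C\longrightarrow\mathbf 1.$$

**Lemma 3.8** (Representation). *There is a strict monoidal functor $K\colon\mathbb M\to\mathrm{End}(\mathbb S)$ that sends the braidings to identities and is otherwise given by this table.*

| | on $\mathbb V$ | on $\mathbb C$ | on $\mathbf 1$ |
|---|---|---|---|
| functor $K(a)$ | $Fa\otimes-\colon\mathbb V\to\mathbb V$ | $Fa\otimes-\colon\mathbb C\to\mathbb C$ | constant at $*$ |
| functor $K(R)$ | $J\colon\mathbb V\to\mathbb C$ | constant at $*$ | constant at $*$ |
| component $K(v)_Z$ | $Fv\otimes Z$, in $\mathbb V$ | $JFv\otimes Z$, in $\mathbb C$ | $\mathrm{id}_*$ |
| component $K(g)_Z$ | $Fg\otimes Z$, in $\mathbb C$ | $\mathrm{id}_*$ | $\mathrm{id}_*$ |

*Proof.* We apply (M1). By strictness, $K(A)$ acts as $FA\otimes-$ on both $\mathbb V$ and $\mathbb C$. A word containing $R$ sends all of $\mathbb C+\mathbf 1$ to $*$, so any condition involving $R$ needs checking only on $\mathbb V$.

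*The family $K(v)\colon K(A)\Rightarrow K(B)$ is natural.* On $\mathbb V$ this is interchange, and on $\mathbf 1$ it is trivial. At $f\colon Z\to Z'$ in $\mathbb C$, it is (C1) for the central morphism $JFv$:

$$(JFv\otimes Z);(FB\otimes f)=(FA\otimes f);(JFv\otimes Z').$$

*The family $K(g)\colon K(RA)\Rightarrow K(RB)$ is natural.* For $p\colon Z\to Z'$ in $\mathbb V$, we have $K(RA)(p)=J(FA\otimes p)=FA\otimes Jp$. So naturality at $p$ is (C2) for the central morphism $Jp$:

$$(Fg\otimes Z);(FB\otimes Jp)=(FA\otimes Jp);(Fg\otimes Z').$$

*The braidings can be sent to identities.* Since $J$ preserves whiskering,

$$J(Fa\otimes p)=Fa\otimes Jp,\qquad J(Fv\otimes Z)=JFv\otimes Z.$$

The first equality says that $K(Ra)=K(aR)$, so identities have the right type, and they are mutually inverse. The second says that $K(Rv)=K(vR)$, which is equation (2). ∎

To evaluate a diagram, we now take a single component of its natural transformation.

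**Theorem 3.9** (Runtime as a resource [RS25, Theorem 3.14]). *The functor $\eta\colon\mathrm{Mon}(\mathcal V)\to\mathrm{Eff}(\mathcal V,\mathcal G)$ is the free strict effectful category on $(\mathcal V,\mathcal G)$. That is, for each interpretation $F$ in a strict effectful category $J\colon\mathbb V\to\mathbb C$, exactly one strict effectful functor $(H_0,H)$ from $\eta$ to $J$ satisfies*

$$H_0a=Fa,\qquad H_0v=Fv,\qquad Hg=Fg.$$

*In particular, the computations $A\to B$ of the free strict effectful category are in bijection with $\mathbb M(RA,RB)$.*

*Proof.* By (M1), there is exactly one choice of $H_0$. Put $F^\circ v=JFv$ and $F^\circ g=Fg$.

*Uniqueness.* By Definition 2.4, any suitable $H$ sends $A$ to $FA$ and satisfies

$$H(X\otimes x^\circ\otimes Y)=FX\otimes F^\circ x\otimes FY.\tag{3}$$

By Lemma 3.7, at most one functor does so.

*Existence.* Let $I$ be the unit object in the summand $\mathbb V$ of $\mathbb S$. The functor $K(RA)$ sends it to the object $FA$ of the summand $\mathbb C$. For $f\colon RA\to RB$, define

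$$Hf=K(f)_I\ \in\ \mathbb C(FA,FB).$$

This is a functor, because natural transformations compose componentwise.

The table gives $K(x^\circ)_Z=F^\circ x\otimes Z$ for every $Z$ in $\mathbb V$ and both kinds of generator. Since $K$ sends braidings to identities, $K\langle h\rangle=K(h)$. Therefore

$$H(X\otimes x^\circ\otimes Y)=K(Xx^\circ Y)_I=K(X)\big(K(x^\circ)_{FY}\big)=FX\otimes F^\circ x\otimes FY.$$

This proves (3), and in particular $Hg=Fg$.

It remains to check the two equations of Definition 2.4. By (3) and (P), the functors $H(X'\otimes-\otimes Y')$ and $FX'\otimes H(-)\otimes FY'$ agree on objects and on every $X\otimes x^\circ\otimes Y$. They are equal by Lemma 3.7. Likewise, $H\circ\eta$ and $J\circ H_0$ agree on objects, and both send a layer $XvY$ to $FX\otimes JFv\otimes FY$. They are equal by (M2). ∎

Topology is needed only to read the result as a statement about pictures. Joyal and Street [JS91, Chapter 1] proved that the morphisms of the free strict monoidal category on a polygraph are its progressive plane diagrams, up to deformation.

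**Corollary 3.10** (String diagrams for effectful categories). *Two runtime diagrams $RA\to RB$ have the same value under every interpretation in every strict effectful category if and only if they are related by deformations and the equations of Definition 3.2.*

*Proof.* By Joyal and Street's theorem, being so related means being equal in $\mathbb M$. Equal morphisms have equal values under each $H$. Conversely, interpret every generator as itself in $\eta$; by uniqueness, the resulting $H$ is the identity. ∎

## 4. Example: Printing

A small case shows what the third summand of $\mathbb S$ is for. Take no letters, no pure generators, and two effectful generators $s,t\colon I\to I$. Let $\mathbb V$ be the terminal category, and let $\mathbb C$ be the monoid of strings, seen as a one-object category. Interpret $s$ as "hello" and $t$ as "world".

With one runtime, the order is recorded: $K(s;t)_I$ is "helloworld", whereas $K(t;s)_I$ is "worldhello". With two runtimes, interchange in $\mathbb M$ forces

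$$(sR);(Rt)=(Rt);(sR).$$

An evaluation that simply erased the runtime wires would turn this into a false equation between strings. The functor $K(RR)$, however, is constant at $*$, so both sides become identities. Interchange between two computations takes place only in $\mathbf 1$, where it holds trivially.

## 5. String Diagrams for Premonoidal Categories

Premonoidal categories are the case in which every node touches the runtime.

**Corollary 5.1.** *Every interpretation of a polygraph $\mathcal G$ in a strict premonoidal category $\mathbb C$ extends uniquely to a functor $\mathrm{Eff}(\varnothing,\mathcal G)\to\mathbb C$ that preserves the monoid of objects and the whiskering.*

*Proof.* Let $\mathbb V$ be the discrete category on the objects of $\mathbb C$. Its inclusion into $\mathbb C$ is a strict effectful category. Since $\mathrm{Mon}(\varnothing)$ is also discrete, the functors in the statement are exactly the strict effectful functors into this inclusion. Apply Theorem 3.9. ∎

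Section 5 of [RS25] concerns a variant with centre-preserving functors. It is separate from the main theorem, and we do not treat it.

## 6. Conclusions

The proof of freeness in [RS25, Lemma 3.13] defines $H$ by a four-case recursion on terms, with the runtime in an arbitrary position and an inner induction for pure factors. It then verifies four families of equations: functoriality of the tensor, its associativity and unit laws, the category axioms, and the runtime axioms.

Here the formula $Hf=K(f)_I$ replaces the recursion. The first three families need no verification, because they hold in every category of endofunctors. What remains is four equations, and each is an instance of an axiom of effectful categories.

| Condition in Lemma 3.8 | Axiom |
|---|---|
| pure nodes are natural | centrality (C1) |
| effectful nodes are natural | centrality (C2) |
| the runtime crosses wires | $J$ preserves left whiskering |
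| the runtime crosses pure nodes | $J$ preserves right whiskering |

The proof also explains the notation. A diagram with one runtime is an ordinary diagram of functors and natural transformations, in which the regions to the right of the runtime are $\mathbb V$ and those to its left are $\mathbb C$.

## 7. Related and Further Work

Earlier versions of Theorem 3.9 appear in Román's conference paper [Rom22] and thesis [Rom23]. Section 3.2 reorganizes the construction of [RS25]. Straightening is their passage to the leftmost member of a clique, treated as a functor, and Lemma 3.6 reproves their Lemmas 3.11 and 3.12. Møgelberg and Staton [MS14] give another semantic account of Jeffrey's wire, as a linearly used state.

Representing $A$ by $A\otimes-$ and evaluating at the unit is Cayley's argument. It is familiar from the strictification of monoidal categories [JS93], and Rivas and Jaskelioff [RJ17] develop Cayley representations for monads and arrows. Reading centrality as naturality is standard, as is describing Freyd categories by actions of their values; see [PR97, Lev03, PS23]. To our knowledge, these ideas have not been used before to prove the runtime theorem by sending the wire to $J$.

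Two further works are close in spirit. Braithwaite and Román [BR23] obtain diagrams for bimodular categories from a collage 2-category, in which a distinguished wire separates two monoidal regions. Earnshaw, Nester and Román [ENR26] identify effectful categories with monoidal categories graded by $\{0,1\}$, where $1\oplus1$ is undefined. The three summands of $\mathbb S$ can be read as grade $0$, grade $1$ and "undefined".

Earnshaw, Nester and Román also construct free effectful categories on signatures with several *devices* [ENR25]. We leave open whether a representation with one summand for each set of devices would shorten that theory too.
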